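\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}

\title{The least critical exponent of infinite balanced words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every odd $k\geq 13$ we give an explicit infinite balanced word on $k$
letters with critical exponent $(k-1)/(k-2)$. This proves a conjecture of
Dvo\v{r}\'akov\'a, Opo\v{c}ensk\'a, Pelantov\'a, and Shur, and completes
the determination of the least critical exponent of balanced words for
every alphabet size. We also determine the least asymptotic critical
exponent for infinitely many alphabet sizes, which proves a conjecture of
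Dvo\v{r}\'akov\'a and Pelantov\'a.
\end{abstract}

\section{Introduction}
An infinite word is called \emph{balanced} when no letter has two more
occurrences in one of its factors than in another factor of the same
length. Its \emph{critical exponent} is the least upper bound on the
exponents of its factors. Let $B(k)$ be the infimum of the critical
exponents of infinite balanced words over a $k$-letter alphabet, and let
$\phi=(1+\sqrt5)/2$. The Fibonacci word attains $B(2)=2+\phi$ \cite{CL00}.
Rampersad, Shallit, and Vandomme \cite{RSV19} began the study of larger
alphabets. They found words attaining $B(3)=2+\sqrt2/2$ and
$B(4)=1+\phi/2$ (see also \cite{DOP23}), and conjectured that
$B(k)=(k-2)/(k-3)$ for $k\geq5$. This was confirmed for $5\leq k\leq 10$ by
Baranwal and Shallit \cite{BS19}, Baranwal \cite{Bar20}, and Dolce,
Dvo\v{r}\'akov\'a, and Pelantov\'a \cite{DDP23}. However,
Dvo\v{r}\'akov\'a, Opo\v{c}ensk\'a, Pelantov\'a, and Shur \cite{DOPS22}
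refuted it in general by showing that
\begin{equation}\label{eq:main}
B(k)=\frac{k-1}{k-2}
\end{equation}
for $k=11$ and for even $k\geq12$. They proved the lower bound in
\eqref{eq:main} for all $k\geq 11$ and conjectured that it is always
attained. The case of odd $k\geq13$ was left open (see the survey in
\cite[Section~1]{DKP24}). In this paper we settle that case, so that
\eqref{eq:main} holds for every $k\geq11$ (Theorem~\ref{thm:main}). The
words are explicit, and the proof needs no computer.

Our method also applies to the analogous quantity $B^*(k)$, in which only
repetitions of arbitrarily large period are counted. Its value was known
only for $k\leq10$ \cite{DOP23}. Dvo\v{r}\'akov\'a and Pelantov\'a
\cite{DP22} gave an upper bound and conjectured that it is exact for
infinitely many even $k$. We show that it is exact for a positive
proportion of them (Corollary~\ref{cor:asym}).

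\section{Preliminaries}
We write $x[i]$ for the $i$-th letter of a word $x$, starting from $i=1$. A
finite word $z$ has \emph{period} $p\geq1$ if $z[i]=z[i+p]$ whenever both
sides are defined, and $|z|/p$ is then an \emph{exponent} of $z$. The
critical exponent of an infinite word $x$ is denoted by $E(x)$. Thus
$E(x)\leq 1+1/K$ if and only if any two distinct occurrences in $x$ of a
non-empty word $w$ start at least $K|w|$ positions apart.

The \emph{characteristic Sturmian word} $c_\alpha$ with irrational slope
$\alpha\in(0,1)$ is given by
$c_\alpha[i]=\lfloor(i+1)\alpha\rfloor-\lfloor i\alpha\rfloor$. In an
arbitrary Sturmian word of slope $\alpha$, the $i$-th letter is
$\lfloor(i+1)\alpha+\rho\rfloor-\lfloor i\alpha+\rho\rfloor$ for a fixed
$\rho$ and all large $i$ (see \cite{BS02}). Write $\alpha=1/(1+\lambda)$.
The $j$-th $1$ of $c_\alpha$ is at position $\lfloor j(1+\lambda)\rfloor$,
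so the number of $0$'s before it is $\lfloor j\lambda\rfloor$. It follows
that the number of $1$'s before the $i$-th $0$ is
$\lfloor i/\lambda\rfloor$.

Let $\{\gamma\}$ be the fractional part of a real number $\gamma$, and let
$\|\gamma\|$ be its distance to the nearest integer.

\begin{definition}
A \emph{Farey pair} of an irrational number $\gamma$ consists of fractions
$r/q<\gamma<r'/q'$ with $q,q'\geq1$ and $r'q-rq'=1$. Its \emph{errors} are
$\eta=q\gamma-r$ and $\eta'=r'-q'\gamma$.
\end{definition}

The errors are positive and satisfy
\begin{equation}\label{eq:det}
q\eta'+q'\eta=1.
\end{equation}
The next lemma is classical; its second part is a case of the three-gap
theorem.

\begin{lemma}\label{lem:farey}
Let $\gamma$ be irrational.
\begin{enumerate}
\item[(i)] For every $\delta\in(0,1)$, some Farey pair of $\gamma$
satisfies $\max(\eta,\eta')\leq\delta<\eta+\eta'$.
\item[(ii)] For every Farey pair of $\gamma$, the points $h\gamma$ with
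$0\leq h<q+q'$ cut the circle $\mathbb{R}/\mathbb{Z}$ into arcs of lengths
$\eta$ and $\eta'$. One arc of each length is adjacent to $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Start with the two integers adjacent to $\gamma$, for which
$\eta+\eta'=1$. Replacing the fraction with the larger error by
$(r+r')/(q+q')$ gives a Farey pair with errors $\min(\eta,\eta')$ and
$|\eta-\eta'|$, whose sum is $\max(\eta,\eta')$. Repeating this step is the
subtractive Euclidean algorithm on two numbers with irrational ratio, so
the sums decrease to $0$. Take the last pair whose sum exceeds $\delta$.

(ii) The map that sends $h$ to $h+q$ if $h<q'$, and to $h-q'$ otherwise,
permutes $\{0,\ldots,q+q'-1\}$ in a single cycle, as $\gcd(q,q')=1$. It
moves the point $h\gamma$ forward by $\eta$ in the first case and by
$\eta'$ in the second. By \eqref{eq:det} the cycle goes around the circle
exactly once, so its steps are the arcs in question. The step leaving $0$
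has length $\eta$ and the step arriving at $0$ has length $\eta'$.
\end{proof}

For irrational $\gamma$ and for $a>0$, put
\[
\kappa(\gamma)=\inf_{i\geq1} i\,\|i\gamma\|,
\qquad C(a)=1+a+\frac1{4a}.
\]
The following bound is similar to one of Badziahin and Shallit
\cite{BaS20}, which is stated in terms of partial quotients.

\begin{lemma}\label{lem:gap}
Suppose that $\kappa(\gamma)\geq a>0$. If $N$ consecutive multiples of
$\gamma$ avoid a half-open arc of length $\delta\in(0,1)$ in
$\mathbb{R}/\mathbb{Z}$, then $(N+1)\delta<C(a)$.
\end{lemma}

\begin{proof}
Take the pair from Lemma~\ref{lem:farey}(i). By part (ii), any $q+q'$
consecutive multiples of $\gamma$ meet the arc, so $N+1\leq q+q'$. Put
$X=q\eta$ and $Y=q'\eta'$. Then $X,Y\geq a$, and
$XY=(q\eta')(q'\eta)\leq1/4$ by \eqref{eq:det}. From $(X-a)(Y-a)\geq0$ we
get $X+Y\leq a+1/(4a)$. Hence
\[
(N+1)\delta<(q+q')(\eta+\eta')=1+X+Y\leq C(a).\qedhere
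\]
\end{proof}

For quadratic irrationals we estimate $\kappa$ by Liouville's argument.

\begin{lemma}\label{lem:quad}
Let $\gamma$ be a real irrational root of an integer polynomial
$AX^2+A'X+A''$ with $A>0$ and discriminant $D$. Suppose that
$|Aj^2+A'ij+A''i^2|\geq\mu$ for all integers $i\geq1$ and $j$; this always
holds with $\mu=1$. If $a>0$ and $Aa^2+a\sqrt D\leq\mu$, then
$\kappa(\gamma)\geq a$.
\end{lemma}

\begin{proof}
Let $\bar\gamma$ be the other root, and let $e=\|i\gamma\|=|j-i\gamma|$.
Since $|\gamma-\bar\gamma|=\sqrt D/A$, we have
\[
\mu\leq Ae\,|j-i\bar\gamma|\leq Ae^2+ie\sqrt D\leq A(ie)^2+ie\sqrt D.
\]
Therefore $ie\geq a$.
\end{proof}

\section{Constructing the words}
A periodic word has \emph{constant gaps} if the positions of each of its
letters form a residue class. The modulus of this class is the \emph{gap}
of the letter. Let $y$ and $y'$ be constant gap words over disjoint
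alphabets. The \emph{colouring} of a Sturmian word by $y$ and $y'$ has
$y[i]$ in place of the $i$-th $0$ and $y'[j]$ in place of the $j$-th $1$.
Every colouring is balanced. Indeed, Sturmian words are balanced, and a
letter of gap $g$ occurs $\lfloor N/g\rfloor$ or $\lfloor N/g\rfloor+1$
times among any $N$ or $N+1$ consecutive letters of its constant gap word.
Hubert proved the converse.

\begin{theorem}[\cite{Hub00}]\label{thm:hubert}
Every recurrent aperiodic balanced word is a colouring of a Sturmian word.
\end{theorem}

For $s\geq6$, let $y_s$ be the word whose odd positions run cyclically
through $s-1$ letters and whose even positions run cyclically through $s$
other letters. Its gaps are $2s-2$ and $2s$, and \emph{adjacent letters
have different gaps}. So two occurrences in $y_s$ of a word of length at
least $2$ are separated by a multiple of
\[
P=2s(s-1).
\]
For $n\in\{2,4\}$ and irrational $\lambda>0$, let $x(s,n,\lambda)$ be the
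colouring of $c_{1/(1+\lambda)}$ by $y_s$ and by a word $y'$ that runs
cyclically through $n$ new letters. This is a balanced word on
\[
k=2s+n-1
\]
letters. The same pattern of colours, with $n=2$ and $s=3,4$, appears in
the words $x_7$ and $x_9$ of \cite{RSV19}.

The problem is to choose $\lambda$. We will see that long repetitions have
small exponent provided that both $\lambda$ and
\[
\xi=\frac{P}{n\lambda}
\]
are poorly approximated by rationals. The factorization
$s(s-1)=(s+\sqrt s)(s-\sqrt s)$ supplies such a pair, and it handles all
but seven alphabet sizes. For odd $k\geq13$ we define
$x_k=x(s,n,\lambda)$ as follows.
\begin{enumerate}
\item If $k\in\{23,29,31\}$, or if $k=2t^2+3$ for an integer $t\geq3$, then
\[
n=2,\qquad s=(k-1)/2,\qquad \lambda=s+\sqrt s.
\]
\item If $k\geq37$ and $(k-3)/2$ is not a square, then
\[
n=4,\qquad s=(k-3)/2,\qquad \lambda=(s+\sqrt s)/2.
\]
\item The remaining values are $k=13,15,17,19,25,27,33$. For these we use
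Table~\ref{table:words}.
\end{enumerate}

\begin{table}[ht]
\centering\small
\begin{tabular}{cccllll}
$k$&$n$&$s$&$\lambda$&$\xi$&polynomial of $\lambda$&polynomial of $\xi$\\ \hline
13&2&6&$10-\sqrt{10}$&$(10+\sqrt{10})/3$&$(1,-20,90)$&$(3,-20,30)^\dagger$\\
15&2&7&$12-3\sqrt2$&$4+\sqrt2$&$(1,-24,126)$&$(1,-8,14)$\\
17&2&8&$(31+\sqrt{65})/4$&$(31-\sqrt{65})/4$&$(2,-31,112)^\dagger$&$(2,-31,112)^\dagger$\\
19&4&8&$(17-\sqrt{65})/2$&$(17+\sqrt{65})/4$&$(1,-17,56)$&$(2,-17,28)^\dagger$\\
25&2&12&$(33-\sqrt{33})/2$&$(33+\sqrt{33})/4$&$(1,-33,264)$&$(2,-33,132)$\\
27&2&13&$18-2\sqrt3$&$9+\sqrt3$&$(1,-36,312)$&$(1,-18,78)$\\
33&4&15&$(21-\sqrt{21})/2$&$(21+\sqrt{21})/2$&$(1,-21,105)$&$(1,-21,105)$
\end{tabular}
\caption{Parameters for the seven remaining words $x_k$. The triple
$(A,A',A'')$ stands for $AX^2+A'X+A''$. A dagger marks the polynomials for
which we use $\mu=2$ in Lemma~\ref{lem:quad}.}
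\label{table:words}
\end{table}

\section{Bounding the critical exponent}
We begin with a general criterion. As in \cite{RSV19,DDP23}, the starting
point is that a repetition in a colouring imposes divisibility conditions
on the numbers of $0$'s and $1$'s in its period.

\begin{proposition}\label{prop:criterion}
Let $s\geq6$ and $n\in\{2,4\}$, let $\lambda$ be irrational, and let $P$,
$k$, $\xi$ be as above. Suppose that
\begin{enumerate}
\item[(a)] $(2s+1)/n<\lambda<(2s-2)/(n-1)$;
\item[(b)] if $n=2$, then $\lambda(1-\|2\xi\|)\leq s$;
\item[(c)] there are $a,b>0$ with $\kappa(\lambda)\geq a$,
$\kappa(\xi)\geq b$, and $n(P-1)b\geq(k-2)C(a)$.
\end{enumerate}
Then $E(x(s,n,\lambda))\leq(k-1)/(k-2)$.
\end{proposition}

\begin{proof}
Let $\alpha=1/(1+\lambda)$. Suppose that a word of length $L\geq1$ occurs
in $x(s,n,\lambda)$ at positions $t$ and $t+p$, where $p\geq1$. We must
show that $p\geq(k-2)L$.

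Let $z$ be the factor of $c_\alpha$ of length $L$ at position $t$; it also
occurs at $t+p$. Let $u$ and $v$ be the numbers of $0$'s and $1$'s in the
factor of $c_\alpha$ of length $p$ at position $t$, so that $p=u+v$. The
factors of length $p$ at positions $t+1,\ldots,t+L$ have the same counts.
Hence, if the first occurrence of $z$ covers the $i$-th $0$ of $c_\alpha$,
then the matching letter of the second occurrence is the $(i+u)$-th $0$.
In that case
\begin{equation}\label{eq:zero}
u\text{ is a positive multiple of the gap of }y_s[i],\qquad
v=\lfloor(i+u)/\lambda\rfloor-\lfloor i/\lambda\rfloor
\geq\lfloor u/\lambda\rfloor.
\end{equation}
Likewise, if it covers the $j$-th $1$, then
\begin{equation}\label{eq:one}
v\text{ is a positive multiple of }n,\qquad
u=\lfloor(j+v)\lambda\rfloor-\lfloor j\lambda\rfloor
\geq\lfloor n\lambda\rfloor\geq2s+1,
\end{equation}
where the last inequality comes from (a). If $z$ contains at least two
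$0$'s, then \eqref{eq:zero} applies to two consecutive values of $i$, so
$P$ divides $u$. Since $\lambda>3$, neither $11$ nor $101$ occurs in
$c_\alpha$. The following four cases are therefore exhaustive.

\bigskip
\noindent Case~1: $L=1$. If $z=0$, then \eqref{eq:zero} and (a) give
$u\geq2s-2$ and $v\geq n-1$, so $p\geq2s+n-3=k-2$. If $z=1$, then
\eqref{eq:one} gives $p\geq2s+1+n>k-2$.

\bigskip
\noindent Case~2: $z=01$ or $z=10$. By \eqref{eq:one}, the number $u$
exceeds both gaps of $y_s$. So the colour of the $0$ in $z$ appears again
strictly between its two matched occurrences. Applying Case~1 twice gives
$p\geq2(k-2)$.

\bigskip
\noindent Case~3: $z=0^L$ with $L\geq2$. Let the first occurrence consist
of the $0$'s numbered $i,\ldots,i+L-1$, and let $m$ be the number of $1$'s
before it. The number of $1$'s before the second occurrence is $m+v$. Thus
the four numbers
\[
i,\qquad i+L-1,\qquad i+u-v\lambda,\qquad i+L-1+u-v\lambda
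\]
all lie in $[m\lambda,(m+1)\lambda)$, which gives
\begin{equation}\label{eq:run}
L-1+|u-v\lambda|<\lambda.
\end{equation}
If $n=4$, then $L<\lambda+1<(2s+1)/3$, and since $s\geq6$ we have
\[
(k-2)L<(2s+1)^2/3\leq P\leq p.
\]
If $n=2$ and $u\geq2P$, then $L<\lambda+1<2s-1$, so
\[
(k-2)L\leq(2s-1)(2s-2)<2P\leq p.
\]
Finally, let $n=2$ and $u=P$. Then
$|u-v\lambda|=\lambda|2\xi-v|\geq\lambda\|2\xi\|$, so \eqref{eq:run} and
(b) give $L-1<s$, that is, $L\leq s$. Also
$v\geq\lfloor P/\lambda\rfloor\geq s$ by (a). Hence
$p\geq P+s=(2s-1)s\geq(k-2)L$.

\bigskip
\noindent Case~4: $z$ contains a $1$ and at least two $0$'s. Let the $1$'s
in the first occurrence be those numbered $m+1,\ldots,m+N$. By
\eqref{eq:one},
\[
0\leq\{h\lambda\}+v\lambda-u<1\qquad\text{for } m+1\leq h\leq m+N.
\]
Thus $\delta=|u-v\lambda|$ lies in $(0,1)$, and these $N$ multiples of
$\lambda$ avoid the arc $[0,\delta)$ or the arc $[1-\delta,1)$, according
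to the sign of $u-v\lambda$. By Lemma~\ref{lem:gap} we have
$(N+1)\delta<C(a)$.

Write $u=Pi$ and $v=nj$ with $i,j\geq1$. Then $\delta=n\lambda|i\xi-j|$
and $v\lambda>u-1\geq(P-1)i$. Using (c), we obtain
\[
v\delta>n(P-1)\,i\,|i\xi-j|\geq n(P-1)b\geq(k-2)C(a)>(k-2)(N+1)\delta.
\]
So $v-1\geq(k-2)(N+1)$. The first occurrence of $z$ lies strictly between
the positions $\lfloor m(1+\lambda)\rfloor$ and
$\lfloor(m+N+1)(1+\lambda)\rfloor$, whence $L<(N+1)(1+\lambda)$. Therefore
\[
p=u+v>v(1+\lambda)-1>(v-1)(1+\lambda)>(k-2)L.\qedhere
\]
\end{proof}

Next we check the hypotheses, first for the two infinite families.

\begin{lemma}\label{lem:families}
Let $s$ be a non-square and let $\lambda=2(s+\sqrt s)/n$. Suppose that
either $n=4$ and $s\geq17$, or else $n=2$, $s\geq10$, and
$\|2\sqrt s\|\geq1/(\sqrt s+1)$. Then (a), (b), and (c) hold.
\end{lemma}

\begin{proof}
Here $\xi=s-\sqrt s$. The first inequality in (a) is clear. After division
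by $2(\sqrt s+1)$, the second becomes $\sqrt s/n<(\sqrt s-1)/(n-1)$. This
is equivalent to $\sqrt s>n$, which holds. If $n=2$, then
$\lambda\|2\xi\|=\sqrt s(\sqrt s+1)\|2\sqrt s\|\geq\sqrt s$, which is (b).

Both $s+\sqrt s$ and $s-\sqrt s$ are roots of $X^2-2sX+s(s-1)$, and
$(s+\sqrt s)/2$ is a root of $2X^2-2sX+s(s-1)/2$. These polynomials have
integer coefficients and discriminant $4s$. Put $a=b=1/(2\sqrt{s+1})$.
Since
\[
2a^2+2a\sqrt s=\frac1{2(s+1)}+\sqrt{1-\frac1{s+1}}\leq1,
\]
Lemma~\ref{lem:quad} gives $\kappa(\lambda)\geq a$ and
$\kappa(\xi)\geq b$. Now
\[
\frac{C(a)}{b}=s+2+2\sqrt{s+1}
\qquad\text{and}\qquad
\frac{n(P-1)}{k-2}\geq\frac{2(P-1)}{2s-1}=2s-1-\frac3{2s-1}.
\]
So (c) follows from $s-3-2\sqrt{s+1}\geq3/(2s-1)$. This holds at $s=10$,
where the two sides are about $0.37$ and $0.16$. For $s\geq10$ the left
side increases and the right side decreases.
\end{proof}

\begin{lemma}\label{lem:small}
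Conditions (a), (b), and (c) hold for each row of Table~\ref{table:words}.
\end{lemma}

\begin{proof}
The quadratic forms of the polynomials marked with a dagger satisfy
\begin{align*}
3j^2-20ij+30i^2&\equiv3j^2,\\
2j^2-31ij+112i^2&\equiv2(j+i)^2,\\
2j^2-17ij+28i^2&\equiv2(j+2i)^2\pmod5.
\end{align*}
They never take the values $\pm1$, so Lemma~\ref{lem:quad} applies to them
with $\mu=2$. For the other polynomials we take $\mu=1$. The lemma then
gives $\kappa(\lambda)\geq a$ and $\kappa(\xi)\geq b$ for the values of $a$
and $b$ in Table~\ref{table:check}. The three conditions can now be read
from that table.
\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{ccccccccc}
$k$&$s$&$\lambda$&range in (a)&$\lambda(1-\|2\xi\|)$&$a$&$b$&$n(P-1)b$&$(k-2)C(a)$\\ \hline
13&6&6.84&$(6.5,\,10)$&5.30&$1/7$&$3/11$&32.18&31.82\\
15&7&7.76&$(7.5,\,12)$&6.43&$1/9$&$3/10$&49.80&43.69\\
17&8&9.77&$(8.5,\,14)$&5.19&$1/5$&$1/5$&44.40&36.75\\
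19&8&4.47&$(4.25,\,4.67)$&--&$1/9$&$1/5$&88.80&57.14\\
25&12&13.63&$(12.5,\,22)$&8.55&$1/7$&$1/7$&75.14&66.54\\
27&13&14.54&$(13.5,\,24)$&7.79&$1/8$&$1/4$&155.50&78.13\\
33&15&8.21&$(7.75,\,9.33)$&--&$1/5$&$1/5$&335.20&75.95
\end{tabular}
\caption{The quantities in (a), (b), and (c), rounded to two decimals}
\label{table:check}
\end{table}

\begin{theorem}\label{thm:main}
For every odd $k\geq13$, the balanced word $x_k$ has critical exponent
$(k-1)/(k-2)$. Consequently, for every $k\geq11$, the least critical
exponent of an infinite balanced word on $k$ letters is
\[
B(k)=\frac{k-1}{k-2}.
\]
\end{theorem}

\begin{proof}
In the first family we have $s\in\{11,14,15\}$ or $s=t^2+1$ with $t\geq3$,
so $s$ is a non-square and $s\geq 10$. For $s=11,14,15$ the values of
$\|2\sqrt s\|$ are about $0.367$, $0.483$, $0.254$, while
$1/(\sqrt s+1)<1/4$. For $s=t^2+1$ we have
\[
\|2\sqrt s\|=2\sqrt s-2t=\frac2{\sqrt s+t}>\frac1{\sqrt s+1}.
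\]
So Lemma~\ref{lem:families} covers the first family. It also covers the
second, where $s\geq17$ is a non-square. Lemma~\ref{lem:small} covers the
remaining words. By Proposition~\ref{prop:criterion}, we have
$E(x_k)\leq(k-1)/(k-2)$ for all odd $k\geq13$.

By \cite{DOPS22}, no balanced word on $k\geq11$ letters has critical
exponent less than $(k-1)/(k-2)$, and this value is attained for $k=11$ and
for even $k\geq12$. Both assertions follow.
\end{proof}

Each $x_k$ comes from a quadratic slope $\alpha$. By
\cite[Section~5]{RSV19}, it is therefore generated by a finite automaton in
the Ostrowski $\alpha$-numeration system.

\section{The asymptotic critical exponent}
The \emph{asymptotic critical exponent} of an infinite word $x$ is
\[
E^*(x)=\lim_{N\to\infty}\sup\{|z|/p : z\text{ is a factor of $x$ with period }p\geq N\},
\]
and $B^*(k)$ is its infimum over the balanced words over a $k$-letter
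alphabet. Dvo\v{r}\'akov\'a, Opo\v{c}ensk\'a, and Pelantov\'a \cite{DOP23}
showed that $B^*(k)\geq1+1/2^{k-2}$. For even $k$, write
\[
H=2^{k/2-1}=\phi^{\,t+\theta_k},\qquad t\in\mathbb{Z},\quad0\leq\theta_k<1.
\]
By colouring the Fibonacci word, Dvo\v{r}\'akov\'a and Pelantov\'a
\cite{DP22} proved that
\begin{equation}\label{eq:DP}
B^*(k)\leq1+\frac1{H\phi^{\,t-2}}=1+\frac{\phi^{2+\theta_k}}{2^{k-2}}.
\end{equation}
We give a lower bound that matches \eqref{eq:DP} when $\theta_k$ is small.
This time we use Farey pairs to produce repetitions. In this section $P$
and $P'$ denote the least periods of arbitrary constant gap words $y$ and
$y'$.

\begin{lemma}\label{lem:exists}
Let $x$ be the colouring by $y$ and $y'$ of a Sturmian word of slope
$\alpha$. Let $u$ and $v$ be positive multiples of $P$ and $P'$
respectively, and put $p=u+v$ and $\delta=|p\alpha-v|$. If a Farey pair of
$\alpha$ satisfies $\delta<\eta+\eta'$, then $x$ has a factor of length
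$p+q+q'-2$ with period $p$.
\end{lemma}

\begin{proof}
For large $i$, the number of $1$'s in the factor of length $p$ at position
$i$ of the Sturmian word is $\lfloor\{i\alpha+\rho\}+p\alpha\rfloor$. This
equals $v$ unless $i\alpha+\rho$ lies in a certain arc $J$ of length
$\delta$. By Lemma~\ref{lem:farey}(ii), the points $h\alpha$ with
$1\leq h<q+q'$ avoid an open arc of length $\eta+\eta'>\delta$. The
multiples of $\alpha$ are dense modulo $1$, so there are arbitrarily large
$i$ for which $(i+h)\alpha+\rho\notin J$ for all these $h$.

The factors of length $p$ at these $q+q'-1$ consecutive positions all have
letter counts $u$ and $v$. Hence, for $1\leq h\leq q+q'-2$, the letters at
positions $i+h$ and $i+h+p$ agree. They receive the same colour because
$P\mid u$ and $P'\mid v$.
\end{proof}

Call an irrational number \emph{noble} if its partial quotients are
eventually equal to $1$. We use the following standard facts about the
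convergents $r_m/q_m$ of an irrational $\gamma$ and their errors
$e_m=|q_m\gamma-r_m|$ (see \cite[Chapters I and II]{Cas57}). If $\gamma$ is
not noble, then $\liminf q_me_m\leq1/\sqrt8$. If $\gamma$ is noble, then
$q_me_m\to1/\sqrt5$, $q_{m+1}/q_m\to\phi$, and $e_m=\phi e_{m+1}$ for large
$m$; moreover, its primitive integer polynomial has discriminant $5$.

\begin{theorem}\label{thm:asym}
For $k\geq2$ we have
\[
2^{k-2}\bigl(B^*(k)-1\bigr)\geq
\begin{cases}
5-\sqrt5,&\text{if $k$ is odd;}\\
\min\{5-\sqrt5,\ \phi^{2+\theta_k}\},&\text{if $k$ is even.}
\end{cases}
\]
\end{theorem}

\begin{proof}
Let $x$ be a balanced word on at most $k$ letters with $E^*(x)$ finite.
Some uniformly recurrent word has all its factors in $x$ \cite{Fur81}, so
we may assume that $x$ is recurrent. It is aperiodic, so by
Theorem~\ref{thm:hubert} it is the colouring by some $y$ and $y'$ of a
Sturmian word of some slope $\alpha$. Put $M=PP'$.

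As in \cite{DOP23}, we bound $M$ by a theorem on covering systems
\cite{Sim85}: if $\mathbb{Z}$ is partitioned into $\ell$ residue classes,
and the least common multiple of their moduli has prime factorization
$\prod\pi^{f_\pi}$, then $\ell\geq1+\sum f_\pi(\pi-1)$. Apply this to $y$
and to $y'$. Since $\pi\leq\frac34\cdot2^{\pi-1}$ for odd primes $\pi$, we
find that
\begin{equation}\label{eq:M}
M=2^{k-2}\qquad\text{or}\qquad M\leq\tfrac34\cdot2^{k-2}.
\end{equation}
In particular, $2^{k-2}(E^*(x)-1)$ is at least $R=M(E^*(x)-1)$.

Put $\xi=P\alpha/(P'(1-\alpha))$ and let $j_m/i_m$ be its convergents. With
$u=Pi_m$ and $v=P'j_m$, the quantities $p$ and $\delta$ of
Lemma~\ref{lem:exists} become
\[
p_m\sim\frac{Pi_m}{1-\alpha},\qquad\delta_m=P'(1-\alpha)\,|i_m\xi-j_m|.
\]
Thus $p_m\delta_m\sim Mi_m|i_m\xi-j_m|$. If for infinitely many $m$ we
choose a Farey pair of $\alpha$ with $\delta_m<\eta+\eta'$, then the lemma
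gives
\begin{equation}\label{eq:R}
R\geq\limsup\frac{M(q+q'-2)}{p_m}
=\limsup\frac{(q+q')\delta_m}{i_m|i_m\xi-j_m|}.
\end{equation}

\bigskip
\noindent Case~1: $\xi$ is not noble. Choose the pairs by
Lemma~\ref{lem:farey}(i). Then $(q+q')\delta_m\geq q\eta'+q'\eta=1$, so
$R\geq\sqrt8>5-\sqrt5$.

\bigskip
\noindent Case~2: $\xi$ is noble. Now $\delta_m=\phi\delta_{m+1}$ for large
$m$. For every Farey pair of $\alpha$ with $\eta+\eta'$ small enough, there
is thus an $m$ with $(\eta+\eta')/\phi\leq\delta_m<\eta+\eta'$. By
\eqref{eq:R},
\begin{equation}\label{eq:R2}
R\geq\frac{\sqrt5}{\phi}\,\limsup_{\eta+\eta'\to0}\,(q+q')(\eta+\eta').
\end{equation}
Let $r_m/q_m$ be the convergents of $\alpha=[0,d_1,d_2,\ldots]$, and let
$e_m$ be their errors.

\bigskip
\noindent Subcase~2a: $\alpha$ is not noble. There are infinitely many $m$
with $d_{m+1}\geq2$. For these, $r_m/q_m$ and
$(r_m+r_{m-1})/(q_m+q_{m-1})$ form a Farey pair with errors $e_m$ and
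$e_{m-1}-e_m>e_m$. The fraction with the larger denominator has the larger
error, so by \eqref{eq:det},
\[
(q+q')(\eta+\eta')=2+(q-q')(\eta-\eta')\geq2.
\]
Now \eqref{eq:R2} gives $R\geq2\sqrt5/\phi=5-\sqrt5$.

\bigskip
\noindent Subcase~2b: $\alpha$ is noble and $M\neq2^{k-2}$. Consecutive
convergents form Farey pairs, and
$(q_m+q_{m+1})(e_m+e_{m+1})\to\phi^3/\sqrt5$. So $R\geq\phi^2$ by
\eqref{eq:R2}, and \eqref{eq:M} gives
$2^{k-2}(E^*(x)-1)\geq4\phi^2/3>5-\sqrt5$.

\bigskip
\noindent Subcase~2c: $\alpha$ is noble and $M=2^{k-2}$. The numbers
$\alpha/(1-\alpha)$ and $\xi$ are both noble, and $P$ and $P'$ are powers
of $2$. So the two numbers are $\gamma$ and $2^f\gamma$ in some order, for
some integer $f\geq0$. Let $AX^2+A'X+A''$ be the primitive polynomial of
$\gamma$. From $A'^2-4AA''=5$, taken modulo $8$, we see that $A$ is odd.
Hence $AX^2+2^fA'X+4^fA''$ is the primitive polynomial of $2^f\gamma$. Its
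discriminant is $5\cdot4^f$, so $f=0$. Thus $k$ is even and $P=P'=H$.

Now take $u=H(q_m-r_m)$ and $v=Hr_m$ in Lemma~\ref{lem:exists}. Then
$p=Hq_m$, and for large $m$ we have
\[
\delta=He_m<\phi^{\,t+1}e_m=e_{m-t}+e_{m-t+1}.
\]
Using the Farey pair formed by the convergents of indices $m-t$ and
$m-t+1$, we conclude that
\[
E^*(x)-1\geq\lim_{m\to\infty}\frac{q_{m-t}+q_{m-t+1}-2}{Hq_m}
=\frac{\phi^{2-t}}{H}=\frac{\phi^{2+\theta_k}}{2^{k-2}}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:asym}
If $k$ is even and $\theta_k\leq\log_\phi(5-\sqrt5)-2\approx0.1127$, then
\[
B^*(k)=1+\frac{\phi^{2+\theta_k}}{2^{k-2}}.
\]
These $k$ have positive density. Moreover, $B^*(k)\geq1+\phi^2/2^{k-2}$ for
all $k\geq2$, and
\[
\liminf_{k\to\infty}2^{k-2}\bigl(B^*(k)-1\bigr)=\phi^2.
\]
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:asym} with \eqref{eq:DP}. Since $\log_\phi2$ is
irrational, the numbers $\theta_k=\{(k/2-1)\log_\phi2\}$, for even $k$, are
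equidistributed in $[0,1)$.
\end{proof}

For example, the corollary applies to $k=16$, $34$, and $52$. The first of
these gives $B^*(16)=1+1/(128\phi^8)$.

\section{Future work}
The value of $B(k)$ is now known for every $k\geq2$, but that of $B^*(k)$
is not. It remains to find $B^*(k)$ for odd $k\geq11$, and to decide
exactly which even $k$ give equality in \eqref{eq:DP}. The condition in
Corollary~\ref{cor:asym} is not necessary, since equality also holds for
$k=4$ and $k=8$ \cite{DP22}.

\end{document}
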